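# A short proof, and a correction, of the formula for the minimum bisection in the planted bisection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Cooley, Kang and Skubch expressed the minimum bisection width of the sparse planted bisection model in terms of a distributional fixed point, for $d_+-d_-\ge c\sqrt{d_+\ln d_+}$. Their proof rests on a structure theorem for a frozen "core", imported from the analysis of a spectral algorithm. We give a short self-contained proof, with $c=30$, in which two union bounds and an exchange argument replace the core. We also show that the limit stated in their May 2015 preprint is too large, because it overcounts ties. We prove the theorem with the correct limit throughout the original range.

## 1. The theorem

Let $V=[n]$. For $\tau\in\{\pm1\}^V$ and $A\subseteq V$ write $\tau(A)=\sum_{v\in A}\tau_v$. Call $\tau$ a *bisection* if $|\tau(V)|\le1$.

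Fix $d_+>d_->0$ and choose a uniformly random bisection $\sigma$. The graph $G$ contains each pair $xy$ independently, with probability $2d_+/n$ if $\sigma_x=\sigma_y$ and $2d_-/n$ otherwise. Let $\operatorname{cut}(\tau)$ be the number of edges $xy$ with $\tau_x\ne\tau_y$, and let $\operatorname{bis}(G)$ be its minimum over all bisections. "W.h.p." means with probability tending to one as $n\to\infty$.

Let $p$ be a probability distribution on $\{-1,0,1\}$. Take independent variables $\eta_1,\eta_2,\ldots\sim p$ and $\gamma_\pm\sim\operatorname{Po}(d_\pm)$, and put
$$
Z_p=\sum_{i=1}^{\gamma_+}\eta_i+\sum_{i=\gamma_++1}^{\gamma_++\gamma_-}(-\eta_i). \tag{1}
$$
Let $\mathcal T(p)$ be the law of $\operatorname{sgn}Z_p$, where $\operatorname{sgn}0=0$. Call $p$ *skewed* if $p(1)\ge1-d_+^{-10}$.

Let $X_p$ and $Y_p$ count the terms of (1) equal to $+1$ and to $-1$, so that $Z_p=X_p-Y_p$. By Poisson thinning, they are independent Poisson variables with means
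$$
a_p=d_+p(1)+d_-p(-1),\qquad b_p=d_+p(-1)+d_-p(1).
$$

**Theorem 1.** *Suppose that $d_+\ge2$ and $d_+-d_-\ge30\sqrt{d_+\ln d_+}$. Then $\mathcal T$ has a unique skewed fixed point $p^*$. With $X=X_{p^*}$ and $Y=Y_{p^*}$,*
$$
\frac{\operatorname{bis}(G)}n\ \longrightarrow\ \beta:=\frac12\,\mathbb E\big[\min(X,Y)\,\mathbf 1\{X\ne Y\}\big]\qquad\text{in probability.}
$$

### Relation to the original statement

Theorem 1 is Theorem 1.1 of Coja-Oghlan, Cooley, Kang and Skubch [1], with the limit corrected. All references to [1] concern its arXiv text of May 2015. I have not compared the formula with the journal version.

The limit claimed in [1] is $\varphi(p^*)$. Here $2\varphi(p)$ is the expected number of terms of (1) that equal $-1$ when $Z_p\ge0$, or $+1$ when $Z_p<0$. In other words, $\varphi(p)=\frac12\mathbb E\min(X_p,Y_p)$, and so
$$
\beta=\varphi(p^*)-\tfrac12\,\mathbb E\big[X\,\mathbf 1\{X=Y\}\big]<\varphi(p^*).
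$$
**The statement as printed is therefore false: the ties $X=Y$ must be left out.** Section 7 locates the error. It also shows, independently of our main proof, that $\varphi(p^*)n$ can exceed the width of the planted bisection itself.

The condition $d_+\ge2$ loses nothing, since [1, Section 2] assumes that $d_+$ exceeds a large constant. Section 7 shows that some such condition is needed.

### Previous work and what is new

The only previous argument I know is that of [1]. It has four parts:

1. A large core is frozen in all minimum bisections, fixing the core makes the balance constraint irrelevant, and the rest of the graph falls into small pieces. This is quoted from Coja-Oghlan's 48-page paper [2].
2. Warning Propagation is analysed on $G$, inside and outside the core.
3. The graph converges locally to a Galton–Watson tree.
4. A Wasserstein coupling with four cases shows that $\mathcal T$ is a contraction.

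Later general theorems [3, 4] show that Warning Propagation converges quickly, but they do not show that it finds a minimum bisection. Sen [5] treats the different regime in which $(d_+-d_-)/\sqrt{d_+}$ is constant, up to an error $o(\sqrt{d_+})\,n$.

The present proof removes parts 1 and 2. We relax the balance constraint slightly and compare a global optimum directly with the optimum in a ball. A connected cluster of vertices that one of them moves away from $\sigma$ is small, by a union bound, and the two optima can be exchanged on such a cluster. The same exchange restores the balance at the end. We keep part 3, and part 4 becomes a derivative estimate. No result of [1]–[5] is used.

Several ideas are borrowed. The fixed point and the tree recursion come from [1]; see also [6]. The Poisson-difference form of the recursion appears in [7]. Union bounds over flipped sets are standard in exact recovery [8]. Our cluster bound is a Peierls-type argument, with trees counted in the manner of Alon and Kahale [9]. Exchanging two configurations on a cluster is the idea behind disagreement percolation [10].

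### Conventions

Write $d=d_+$ and $\Delta=d_+-d_-$. The hypotheses give
$$
d\ge\Delta\ge\Delta^2/d\ge900\ln d>600.
$$
We condition on $\sigma$ throughout and take $n$ large.

We use one Chernoff bound. Let $U,W$ be independent, each binomial or Poisson. If $x,g\ge0$, $\mathbb E(U-W)\ge x+g$ and $\mathbb E(U+W)\le s$, then
$$
\mathbb P(U-W\le x)\le e^{-g^2/(4s)}. \tag{2}
$$
Indeed, $e^y\le1+y+y^2$ for $|y|\le1$, so $\mathbb Ee^{\theta(x-U+W)}\le e^{-\theta g+\theta^2s}$ for $0\le\theta\le1$. Take $\theta=g/(2s)$.

## 2. The fixed point

**Lemma 2.** *$\mathcal T$ has a unique skewed fixed point $p^*$, and $\mathcal T^t(\delta_1)\to p^*$, where $\delta_1$ is the point mass at $1$.*

*Proof.* If $p$ is skewed, then $a_p-b_p=\Delta(p(1)-p(-1))\ge1+\Delta/2$ and $a_p+b_p\le2d$. By (2),
$$
\mathbb P(Z_p\le1)\le e^{-\Delta^2/(32d)}\le d^{-10}. \tag{3}
$$
In particular, $\mathcal T(p)$ is skewed.

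Let $Z$ be the difference of independent $\operatorname{Po}(a)$ and $\operatorname{Po}(b)$ variables. For bounded $f$, differentiating the Poisson weights gives
$$
\partial_a\mathbb Ef(Z)=\mathbb E[f(Z+1)-f(Z)],\qquad \partial_b\mathbb Ef(Z)=\mathbb E[f(Z-1)-f(Z)].
$$
For $f(z)=\mathbf 1\{z\ge1\}$ and for $f(z)=\mathbf 1\{z\le-1\}$, both derivatives have absolute value at most $\mathbb P(Z\le1)$.

Put $\|p-q\|=|p(1)-q(1)|+|p(-1)-q(-1)|$, so that $|a_p-a_q|+|b_p-b_q|\le2d\|p-q\|$. The skewed distributions form a closed convex set. Integrating along a segment in this set and using (3), we get
$$
\|\mathcal T(p)-\mathcal T(q)\|\le4d^{-9}\|p-q\|.
$$
Banach's fixed point theorem completes the proof. ∎

## 3. Two union bounds

Let $\sigma^A$ be $\sigma$ with the signs on $A$ reversed, and put
$$
F(A)=\operatorname{cut}(\sigma^A)-\operatorname{cut}(\sigma)=\sum_{xy\in E(G):\ x\in A,\ y\notin A}\sigma_x\sigma_y .
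$$
The function $F$ is additive over disjoint sets with no edge between them.

Call $A$ *admissible* if $|A|\le n/2$ and $|\sigma(A)|\le n/d$. Every set of size at most $n/d$ is admissible. Since $\sigma^A(V)=\sigma(V)-2\sigma(A)$, every bisection equals $\pm\sigma^A$ for some admissible $A$.

**Lemma 3.** *If $A$ is admissible, then $\mathbb P(F(A)\le3|A|)\le d^{-9|A|}$.*

*Proof.* We may assume $k=|A|\ge1$. Let $N_\pm$ count the pairs $x\in A$, $y\notin A$ with $\sigma_x\sigma_y=\pm1$. Then $F(A)=U-W$, with independent $U\sim\operatorname{Bin}(N_+,2d_+/n)$ and $W\sim\operatorname{Bin}(N_-,2d_-/n)$. We have
$$
N_++N_-=k(n-k)\ge \frac{kn}2,\qquad |N_+-N_-|=|\sigma(A)|\,|\sigma(V\setminus A)|\le\frac nd\cdot2k .
$$
Hence $\mathbb E(U+W)\le2dk$ and
$$
\mathbb E(U-W)=\frac{(N_++N_-)\Delta+(N_+-N_-)(d_++d_-)}n\ge\frac{k\Delta}2-4k\ge3k+\frac{k\Delta}3 .
$$
By (2), the probability is at most $e^{-k\Delta^2/(72d)}\le d^{-9k}$. ∎

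Call $S\subseteq V$ a *droplet* if $G[S]$ is connected and $S$ contains an admissible set $A$ with $|A|\ge|S|/3$ and $F(A)\le0$. Let $\mathcal E$ be the event that every admissible $A$ with $F(A)\le0$ has $|A|\le n/(2d)$.

**Lemma 4.**

(a) *$\mathcal E$ holds w.h.p.*

(b) *For every vertex $v$ and integer $t\ge1$, the probability that $v$ lies in a droplet of size greater than $t$ is at most $d^{-t}$.*

*Proof.* (a) By Lemma 3, $\mathcal E$ fails with probability at most
$$
\sum_{k>n/(2d)}\binom nk d^{-9k}\le\sum_{k>n/(2d)}(2e\,d^{-8})^k=o(1).
$$

(b) Suppose that $v$ lies in a droplet of size $k$. Then there are a tree $R\subseteq G$ on $k$ vertices including $v$, and an admissible $A\subseteq V(R)$ with $|A|\ge k/3$ and $F(A)\le0$. By Cayley's formula, the number of candidate pairs $(R,A)$ is at most
$$
\binom{n-1}{k-1}k^{k-2}2^k\le n^{k-1}(2e)^k.
$$
Fix one such pair. We have $\mathbb P(R\subseteq G)\le(2d/n)^{k-1}$. Conditioning on $R\subseteq G$ amounts to adding the edges of $R$ to $G$, and this changes $F(A)$ by less than $k\le3|A|$. So Lemma 3 gives
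$$
\mathbb P(F(A)\le0\mid R\subseteq G)\le\mathbb P(F(A)\le3|A|)\le d^{-3k}.
$$
The product of the three bounds is at most $(4e\,d^{-2})^k\le d^{-k}$. Now sum over $k>t$. ∎

## 4. The exchange

For $D\subseteq V$, call a set *optimal in $D$* if it minimises $F$ among the admissible subsets of $D$. Call an optimal set $A$ *top* if it maximises $\sigma^A(V)$ among the sets optimal in $D$.

**Lemma 5.** *Assume $\mathcal E$. Let $A$ be optimal in $V$, let $B$ be optimal in $D$, and let $v\in V$. Let $S$ be the vertex set of the component of $v$ in $G[A\cup B\cup\{v\}]$.*

(a) *If $|S|\ge3$, then $S$ is a droplet.*

(b) *If $S\subseteq D$, then $B'=(B\setminus S)\cup(A\cap S)$ is optimal in $D$, and it is top if $A$ and $B$ are. Moreover, $\sigma^{B'}$ agrees with $\sigma^A$ on $v$ and its neighbours.*

*Proof.* Since $F(A),F(B)\le F(\emptyset)=0$, the event $\mathcal E$ gives $|A\cup B|\le n/d$. So every $C\subseteq A\cup B$ is admissible. No edge joins $C\cap S$ to $C\setminus S$, and therefore
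$$
F(C)=F(C\cap S)+F(C\setminus S). \tag{4}
$$

(a) Optimality gives $F(A)\le F(A\setminus S)$, so $F(A\cap S)\le0$. Likewise $F(B\cap S)\le0$. These two sets cover $S\setminus\{v\}$, so one of them has size at least $(|S|-1)/2\ge|S|/3$.

(b) Put $A'=(A\setminus S)\cup(B\cap S)$. By (4),
$$
F(A')+F(B')=F(A)+F(B).
$$
Optimality gives $F(A')\ge F(A)$ and $F(B')\ge F(B)$, so both are equalities. Thus $A'$ and $B'$ are optimal. Since also $\sigma(A')+\sigma(B')=\sigma(A)+\sigma(B)$, the same argument shows that they are top if $A$ and $B$ are.

Finally, $B'$ and $A$ agree on $S$, and a neighbour of $v$ outside $S$ belongs to neither set. ∎

## 5. The value of the relaxed problem

For $\tau\in\{\pm1\}^V$, let $\kappa_v(\tau)$ be the number of neighbours $w$ of $v$ with $(\tau_v,\tau_w)=(-1,+1)$. Then $\operatorname{cut}(\tau)=\sum_v\kappa_v(\tau)$.

We first solve the problem in a ball. Fix $t\ge2$, and let $D$ be the set of vertices at distance less than $t$ from $v$. Suppose that $|D|\le n/d$ and that the ball of radius $t$ around $v$ induces a tree. Root this tree at $v$. Put $m_w=\sigma_w$ at depth $t$, and for $w\in D$ define recursively
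$$
h_w=\sum_{x\text{ child of }w}m_x,\qquad m_w=\operatorname{sgn}h_w .
$$
Let $K_\pm$ be the number of children $w$ of $v$ with $m_w=\pm1$.

**Lemma 6.** *In this situation, if $B$ is top in $D$ and $\tau=\sigma^B$, then*
$$
(\tau_v,\kappa_v(\tau))=\begin{cases}(+1,\,0)&\text{if }K_+\ge K_-,\\ (-1,\,K_+)&\text{if }K_+<K_-.\end{cases} \tag{5}
$$

*Proof.* All subsets of $D$ are admissible. So optimality means maximising $\sum\tau_x\tau_y$ over the edges of the tree, subject to $\tau=\sigma$ at depth $t$.

Give the parent of a vertex $w$ the sign $s$. We claim that the edge above $w$ and the subtree below $w$ together have maximum contribution $sm_w$ plus a constant independent of $s$. This is clear at depth $t$. For $w\in D$, induction shows that the maximum is a constant plus
$$
\max_{\tau_w=\pm1}\tau_w(s+h_w)=|s+h_w|=\max(1,|h_w|)+sm_w ,
$$
where we used that $h_w$ is an integer. This proves the claim.

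Thus the optimal assignments are exactly those built from the root downwards as follows. First choose $\tau_v$ to maximise $\tau_vh_v$. Then, for each other $w\in D$, choose $\tau_w$ to maximise $\tau_w(\tau_{\mathrm{parent}(w)}+h_w)$.

Resolving every tie in favour of $+1$ gives the pointwise largest optimal assignment, by induction on depth. This is therefore the top one. In it, $\tau_v=-1$ exactly when $h_v=K_+-K_-<0$. In that case a child $w$ receives $+1$ exactly when $h_w-1\ge0$, that is, when $m_w=1$. ∎

**Proposition 7.** *Choose, as a function of $G$, a set $A$ that is top in $V$, and put $\tau=\sigma^A$. Then, in probability,*
$$
\frac{\operatorname{cut}(\tau)}n\to\beta,\qquad \frac{\tau(V)}n\to\mathbb P(X=Y)>0 .
$$

*Proof.* Let $u,v$ be independent uniformly random vertices, and fix $t\ge2$.

*The balls.* Consider the Galton–Watson tree whose root has a uniformly random sign, and in which each vertex has $\operatorname{Po}(d_+)$ children of its own sign and, independently, $\operatorname{Po}(d_-)$ of the other sign. The balls of radius $t$ around $u$ and $v$, signed by $\sigma$, converge in law to two independent copies of this tree cut off at depth $t$.

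To verify this standard fact, explore the two balls breadth first. While at most $L$ vertices have been found, the numbers of new neighbours of each sign are independent $\operatorname{Bin}(n/2-O(L),2d_\pm/n)$ variables, which converge to $\operatorname{Po}(d_\pm)$. An extra edge among the vertices found has probability $O(L^2/n)$. The truncated trees are almost surely finite, so it suffices to let $n\to\infty$ and then $L\to\infty$.

*The recursion.* In the tree,
$$
\sigma_wh_w=\sum_{x\text{ child of }w}(\sigma_w\sigma_x)(\sigma_xm_x),
$$
which is a sum of the form (1). By induction, $\sigma_wm_w$ has law $\mathcal T^j(\delta_1)$ at depth $t-j$, whatever the sign of $w$. Hence, with $p=\mathcal T^{t-1}(\delta_1)$, the pair $(K_+,K_-)$ has the law of $(X_p,Y_p)$ if the root is positive and of $(Y_p,X_p)$ otherwise. By Lemma 2, as $t\to\infty$ it converges in law to $(X,Y)$ listed in a uniformly random order.

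*From the ball to the graph.* Suppose that $\mathcal E$ holds, that the ball around $v$ is as in Lemma 6, and that $v$ lies in no droplet of size greater than $t$. By Lemma 4 and the local convergence, this has probability at least $1-d^{-t}-o(1)$.

Apply Lemma 5 to $A$ and a top set $B$ in $D$. Part (a) gives $|S|\le t$. As $S$ is connected and contains $v$, it follows that $S\subseteq D$. Part (b), with Lemma 6 applied to $B'$, now shows that (5) holds for $\tau=\sigma^A$. The same applies at $u$.

*Moments.* Let $n\to\infty$ and then $t\to\infty$. We conclude that $(\tau_u,\kappa_u)$ and $(\tau_v,\kappa_v)$ converge jointly in law to two independent copies of the right side of (5), with $(K_+,K_-)$ equal to $(X,Y)$ in random order. The two coordinates of this limit have means
$$
\mathbb P(X=Y)\qquad\text{and}\qquad\tfrac12\mathbb E[X\mathbf 1\{X<Y\}]+\tfrac12\mathbb E[Y\mathbf 1\{Y<X\}]=\beta .
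$$
Since $\kappa_v\le\deg v$ and degrees have bounded fourth moments, $\kappa_v$ and $\kappa_u\kappa_v$ are uniformly integrable. Therefore
$$
\mathbb E[\operatorname{cut}(\tau)/n]=\mathbb E\kappa_v\to\beta,\qquad\mathbb E[(\operatorname{cut}(\tau)/n)^2]=\mathbb E[\kappa_u\kappa_v]\to\beta^2 .
$$
Chebyshev's inequality gives the first assertion. The second follows in the same way from $\mathbb E\tau_v$ and $\mathbb E[\tau_u\tau_v]$. ∎

## 6. Proof of Theorem 1

Lemma 2 gives the fixed point. Let $A$ be as in Proposition 7, and put $\ell=\lceil\ln n\rceil$. It suffices to show that w.h.p.
$$
\operatorname{cut}(\sigma^A)\le\operatorname{bis}(G)\le\operatorname{cut}(\sigma^A)+\ell^2. \tag{6}
$$
The lower bound holds because every bisection comes from an admissible set.

For the upper bound, note that the following statements all hold w.h.p.

- The event $\mathcal E$ occurs, and every droplet has size at most $\ell$. This follows from Lemma 4, since $nd^{-\ell}=o(1)$.
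- Every degree is at most $\ell$, since $n(2d)^\ell/\ell!=o(1)$.
- We have $\sigma^A(V)>0$, by Proposition 7.
- Some set $B$ that is optimal in $V$ has $\sigma^B(V)<0$. This is Proposition 7 applied to $-\sigma$, which defines the same law of $G$, the same $F$ and the same admissible sets.

Among the sets $B$ in the last statement, choose one with $|A\triangle B|$ least. Since $B\ne A$, we can pick $v\in A\triangle B$. Lemma 5 with $D=V$ gives an optimal set $B'$ that is strictly closer to $A$ and differs from $B$ in at most $|S|\le\ell$ vertices. By the choice of $B$, we have $\sigma^{B'}(V)\ge0$. Hence $-2\ell\le\sigma^B(V)<0$.

Changing at most $\ell$ signs therefore turns $\sigma^B$ into a bisection, and adds at most $\ell^2$ edges to the cut. Since $\operatorname{cut}(\sigma^B)=\operatorname{cut}(\sigma^A)$, this proves (6) and the theorem. ∎

## 7. Why the original statement must be changed

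This section is not needed for the proof of Theorem 1.

**The source of the overcount.** For each vertex $v$, Corollaries 3.4 and 3.5 of [1] count the cut edges at $v$ in an optimal cut that depends on $v$. The proof of Proposition 2.2 there then adds these counts as though they came from a single optimal cut.

Consider a path $x,v,y$ with $x$ frozen to $+1$ and $y$ frozen to $-1$. Every optimal cut uses one of its two edges. Yet each of the three vertices meets a cut edge in some optimal cut, and the formula of [1] charges the path $3/2$ instead of $1$.

**An independent disproof of the printed limit.** We have $\operatorname{bis}(G)\le\operatorname{cut}(\sigma)=(d_-/2+o(1))n$ w.h.p., so the limit cannot exceed $d_-/2$.

Take $d_+=d$ and $d_-=1/d$. Whatever the constant $c$, the hypothesis of [1] holds for large $d$. Let $p$ be any skewed fixed point, and write
$$
a=a_p,\qquad b=b_p,\qquad x=e^{-a-b},\qquad p(1)=1-\varepsilon.
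$$
The Poisson identity $\mathbb E[Y_pf(Y_p)]=b\,\mathbb Ef(Y_p+1)$ gives
$$
2\varphi(p)\ge\mathbb E[Y_p\mathbf 1\{Y_p\le X_p\}]=b\,\mathbb P(Z_p\ge1)=b(1-\varepsilon).
$$
Next, $p(-1)\ge\mathbb P(X_p=0,\,Y_p=1)=bx\ge d_-(1-\varepsilon)x$. Hence
$$
b=d_-(1-\varepsilon)+d\,p(-1)\ge d_-(1-\varepsilon)(1+dx).
$$
Finally, $a\le d$ and $b\le d^{-1}+d^{-9}$, so $ab+b\le3$ and
$$
\varepsilon=\mathbb P(X_p\le Y_p)=x\sum_{i,r\ge0}\frac{a^ib^{i+r}}{i!\,(i+r)!}\le xe^{ab+b}\le21x .
$$
Since $0<\varepsilon\le d^{-10}$, for large $d$ these three estimates give
$$
\varphi(p)\ge\frac{d_-}2(1-\varepsilon)^2\Big(1+\frac{d\varepsilon}{21}\Big)>\frac{d_-}2 .
$$
So $\varphi(p)$ is not the limit of $\operatorname{bis}(G)/n$.

**A lower bound on $d_+$ is needed.** If $d_+=1$ and $0<d_-<1$, then $d_+-d_-\ge c\sqrt{d_+\ln d_+}$ for every $c$, and every distribution is skewed. The map $\mathcal T$ sends the symmetric law with $p(\pm1)=y$ to a symmetric law with parameter $g(y)$. Here $g$ is continuous, $g(y)=(1+d_-)y+O(y^2)$ and $g(1/2)<1/2$. So $g$ fixes both $0$ and some $y>0$, and uniqueness fails.
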